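\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{On the number of bends that a circular-arc graph needs\\ on a grid and on a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alc\'on et al.\ proved that circular-arc graphs are edge intersection graphs of grid paths with at most three bends ($B_3$-EPG graphs), and that two bends do not always suffice. They also characterized and recognized the $B_1$-EPR graphs, whose paths have at most one bend and run along a rectangle. We extend both results. First, we locate the threshold for the third bend: the graphs represented by arcs covering at most a fraction $\lambda$ of the circle are all $B_2$-EPG if and only if $\lambda\le 1/2$. It follows that infinitely many circular-arc graphs are minimally not $B_2$-EPG. Second, we characterize $B_2$-EPR and $B_3$-EPR graphs and recognize them in polynomial time, so that the least number of bends on a rectangle can be computed for every circular-arc graph. Finally, we show that each of these two classes has $2^{\Theta(n\log n)}$ minimal forbidden circular-arc graphs on at most $n$ vertices, and that every interval graph occurs inside one of them.
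\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph assigns a nontrivial path of the rectangular grid to each vertex, so that two vertices are adjacent exactly when their paths have a grid edge in common. The graph is \emph{$B_k$-EPG} if this can be done with at most $k$ bends per path, and the least $k$ that works for a graph, or for all graphs of a class, is its \emph{bend number}. These representations were introduced by Golumbic, Lipshteyn and Stern \cite{GLS}. The $B_0$-EPG graphs are the interval graphs, while recognition is NP-complete for $k=1$ \cite{HKU} and for $k=2$ \cite{PR}. If all paths must lie on the boundary of one rectangle, we speak of \emph{EPR representations} and \emph{$B_k$-EPR graphs}. The graphs with an EPR representation are the circular-arc (CA) graphs.

Alc\'on, Bonomo, Dur\'an, Gutierrez, Mazzoleni, Ries and Valencia-Pabon \cite{ABD} proved that the bend number of CA graphs is 3, and that it is 4 on a rectangle. Their lower bounds come from the thick spiders $S_{40}$ and $S_{13}$. They showed that normal CA graphs are $B_2$-EPR, and that the $B_1$-EPR graphs are the normal Helly CA graphs with no induced cycle power $C_{4k-1}^k$, $k\ge2$. They also recognized the latter class in polynomial time. They asked for the minimal forbidden induced subgraphs of $B_1$-EPG, $B_2$-EPG, $B_2$-EPR and $B_3$-EPR within CA. Galby, Mazzoleni and Ries \cite{GMR} answered the question on $B_1$-EPG for proper CA graphs. We know of no later progress on the other three classes, which are the subject of this paper.

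Our first result says where the third bend becomes necessary. For every $\lambda$, we determine the bend number of the graphs represented by arcs of length at most $\lambda$ on a circle of length 1. It jumps from 2 to 3 at $\lambda=1/2$, which is also where two bends on a rectangle stop being enough (Theorem~\ref{t:lambda}). More generally, the graphs represented by subarcs of a given family of arcs are all $B_2$-EPG if and only if there are two points not lying in a common arc (Theorem~\ref{t:subarcs}). Consequently, no finite list of forbidden induced subgraphs describes $B_2$-EPG within CA.

Our second result extends the characterization and recognition of $B_1$-EPR graphs to any number of bends (Theorems~\ref{t:char} and~\ref{t:alg}). For one bend and a non-chordal graph, any normal Helly model decides the question \cite{ABD}. For two or three bends the answer depends on the model, and there may be exponentially many models. We show that polynomially many suffice. The closest algorithmic work we know is that of Derbisz and Krawczyk \cite{DK}, who look for a model in which each of several given cliques has a common point. In our problem the cliques are not given.

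Finally, we construct a family of minimal forbidden induced subgraphs for $B_2$-EPR and for $B_3$-EPR that is about as large as the class CA itself (Theorem~\ref{t:minimal} and Corollary~\ref{c:count}). We do not list all minimal forbidden subgraphs, and we do not decide whether an individual CA graph is $B_2$-EPG.

\section{Preliminaries}

Graphs are finite and simple, and need not be connected. A \emph{non-neighbor} of $v$ is a vertex outside the closed neighborhood $N[v]$, and $v$ is \emph{universal} if it has none. The complement of $G$ is $\overline G$. The \emph{thick spider} $S_n$ consists of a clique $c_1,\dots,c_n$ and a stable set $s_1,\dots,s_n$, where $c_is_j$ is an edge exactly when $i\ne j$.

A \emph{model} of $G=(V,E)$ is a family $\A=(A_v)_{v\in V}$ of open arcs of a circle $\C$ with intersection graph $G$. Read clockwise, an arc starts at its \emph{tail} and ends at its \emph{head}. These two points are distinct, but different arcs may share endpoints. We write $\bar A_v$ for the other open arc with the endpoints of $A_v$. The endpoints divide $\C$ into open arcs called \emph{cells}. For a point or a cell $p$, let $K_p$ be the set of vertices whose arcs contain $p$.

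A \emph{cut} of $\A$ is a set of points that is contained in no arc, and $\tau(G)$ is the least size of a cut in a model of $G$. By shrinking all arcs slightly, we may place the points of a cut inside cells. The \emph{cover graph} of $\A$ has vertex set $V$, with $u$ and $v$ adjacent when $A_u\cup A_v=\C$. Thus a model is normal when its cover graph has no edges.

\begin{lem}\label{l:corners}
A CA graph $G$ is $B_2$-EPR if and only if $\tau(G)\le2$, and it is $B_3$-EPR if and only if $\tau(G)\le4$.
\end{lem}

\begin{proof}
An EPR representation amounts to a model with four marked points, the corners, and the bends of a path are the corners in its open arc. This gives the second statement. An arc containing two opposite corners contains a third one, so two opposite corners of a $B_2$-EPR representation form a cut. Conversely, given a cut $\{p,q\}$, put two corners in the cell of $p$ and two in the cell of $q$, as is done for normal models in \cite{ABD}.
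\end{proof}

The next two lemmas use classical arguments: Katona's pairing \cite{Kat} and the greedy piercing of arcs (see \cite{HT}).

\begin{lem}\label{l:katona}
Let $a\ge2b$. A subset of $\mathbb Z_a$ in which all cyclic distances are less than $b$ has at most $b$ elements.
\end{lem}

\begin{proof}
We may assume that it contains $0$. Every other element lies in a pair $\{j-b,j\}$ with $1\le j<b$, and no such pair is contained in the set.
\end{proof}

\begin{lem}\label{l:greedy}
For a model $\A$ and an integer $m\ge2$, the following are equivalent:

\noindent $(i)$ $\A$ has a cut of size at most $m$;

\noindent $(ii)$ the cover graph of $\A$ is $m$-colorable;

\noindent $(iii)$ there are no positive integers $a>mb$ and points $t_i$, $i\in\mathbb Z_a$, in clockwise order, such that each $(t_i,t_{i+b}]$ contains a set $\C\setminus A_v$.
\end{lem}

\begin{proof}
$(i)\Rightarrow(ii)$: Color each arc by a point of the cut that it misses.

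$(ii)\Rightarrow(iii)$: Suppose that such points exist, and give $i$ the color of a corresponding vertex $v$. Indices at distance at least $b$ get different colors, so Lemma~\ref{l:katona} gives $a\le mb$, a contradiction.

$(iii)\Rightarrow(i)$: Lift the closed arcs $\C\setminus A_v$ from $\C=\mathbb R/\mathbb Z$ to $\mathbb R$. Let $f(t)$ be the least right end of a lift contained in $(t,\infty)$. Then $f$ is nondecreasing, $f(t+1)=f(t)+1$, and no lift lies in $(t,f(t))$. If $f^m(t)\ge t+1$ for some $t$, then $t,f(t),\dots,f^{m-1}(t)$ give a cut. Otherwise take a periodic orbit of $f$ modulo 1, which exists because $f$ has finitely many values modulo 1. List its lifts increasingly as $(t_i)_{i\in\mathbb Z}$, with $t_{i+a}=t_i+1$. As $f$ is an increasing bijection of this set, $f(t_i)=t_{i+b}$ for a fixed $b\ge1$. Now $f^m(t_0)<t_0+1$ means that $mb<a$, contrary to $(iii)$.
\end{proof}

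\section{Circular-arc graphs as EPG graphs}

In this section, we find the threshold between two and three bends on the grid. We begin with the graphs that give the lower bound.

Let $q\ge2$ and $r=2q-1$. A graph is a \emph{$(q,M)$-ring} if it has a cyclically ordered stable set $X$, divided into consecutive \emph{blocks} $X_i$, $i\in\mathbb Z_r$, of $M$ vertices each, with the following property. For all $s\in X_i$ and $t\in X_{i+q-1}\cup X_{i+q}$, there is a vertex $c_{s,t}\notin X$ whose neighbors in $X$ are exactly the vertices from $s$ to $t$ in the cyclic order. Nothing is assumed about the other edges.

\begin{lem}\label{l:ring}
For every $q\ge2$ there is an $M$ such that no $(q,M)$-ring is $B_2$-EPG.
\end{lem}

\begin{proof}
Suppose that a ring with large $M$ has a $B_2$-EPG representation. Each path has at most three \emph{segments} (maximal straight subpaths). They lie on distinct grid lines, and any two perpendicular ones are consecutive. We first thin out the blocks, in a number of steps that depends only on $q$. In each step, the new size tends to infinity with the old one. The first step refines the pigeonhole argument used for $S_{40}$ in \cite{ABD}.

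Apply the sunflower lemma \cite{ER} to the sets of lines used by the paths of a block. We may then assume that each block has a set of lines, its \emph{carriers}, each containing a segment of every path of the block, while any other line contains a segment of at most one of them. So a path that shares edges with four paths of a block does so on a carrier for at least one of them. Since some $c_{s,t}$ is adjacent to the whole block, a carrier exists. Two carriers of a block cannot be perpendicular, because all its paths would bend at their crossing, where at most two edge-disjoint paths can bend. Hence each block has one or two parallel carriers, and we call it \emph{horizontal} or \emph{vertical} accordingly.

The \emph{shadow} of a vertex of a block is the projection of its segments on the carriers to the coordinate axis parallel to them. It is a closed interval, and each point lies in at most four shadows of the block. After thinning, the shadows of each block are pairwise disjoint. By the Erd\H os--Szekeres theorem \cite{ES}, we may also assume that they appear monotonically in the order of the block. This gives each block a \emph{direction}: right, left, up or down. The \emph{range} of a block is the smallest interval containing its shadows.

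Given two parallel blocks, we can make their ranges disjoint by comparing their median shadows and keeping the lower half of one block and the upper half of the other. In the same way, we can make a range avoid a given coordinate. So we may assume that
\begin{itemize}
\item parallel blocks have disjoint ranges;
\item no range contains the coordinate of a carrier of a perpendicular block;
\item each block has five vertices.
\end{itemize}

\begin{claim}\label{cl:ahead}
Let $j\in\{i+q-1,i+q\}$.

\noindent $(a)$ If $X_i$ and $X_j$ have the same direction, then the range of $X_j$ is ahead of the range of $X_i$ in that direction.

\noindent $(b)$ Suppose that $X_i$ and $X_j$ are perpendicular, and let $h\in\{i+1,\dots,j-1\}$. If $X_h$ is parallel to $X_i$, its range is ahead of that of $X_i$, in the direction of $X_i$. Otherwise its range is behind that of $X_j$, in the direction of $X_j$.
\end{claim}

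Let $P$ be the path of $c_{s,t}$, where $s$ is the second vertex of $X_i$ and $t$ is the fourth vertex of $X_j$. It shares edges with the last four paths of $X_i$ but not with the first. So it has a segment $\alpha$ on a carrier of $X_i$ whose rear end, for the direction of $X_i$, projects into the range of $X_i$. Likewise, it has a segment $\beta$ on a carrier of $X_j$ whose front end projects into the range of $X_j$.

In case $(a)$, the segments $\alpha$ and $\beta$ are equal or joined by a perpendicular segment, so their projections meet. Hence the rear end of $\alpha$ is not ahead of the front end of $\beta$, which proves $(a)$.

In case $(b)$, the segments $\alpha$ and $\beta$ meet at a bend. Since ranges avoid perpendicular carriers, this bend is neither the rear end of $\alpha$ nor the front end of $\beta$. A third segment of $P$ must be attached at one of these two ends, so for the same reason it lies on no carrier. Now $P$ shares edges with all paths of $X_h$. Hence whichever of $\alpha,\beta$ is parallel to $X_h$ has a projection meeting the range of $X_h$, and $(b)$ follows. $\diamondsuit$

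\medskip
Applying $(a)$ to the pairs $(i,i+q)$ and $(i+q,i)$ shows that $X_i$ and $X_{i+q}$ have different directions. Arrange the blocks in the cyclic order $0,q,2q,\dots$, which includes all of them since $2q\equiv1\pmod r$. In this order, consecutive parallel blocks have opposite directions. As $r$ is odd, the blocks are not all parallel. They therefore form an even number of maximal runs of parallel blocks, and one run has even length $2\ell$, with $1\le\ell<q$.

If $X_i$ precedes this run, then the run begins with $X_{i+q}$, ends with $X_{i+\ell}$, and is followed by $X_{i+\ell+q}$. Its first and last blocks have opposite directions. By $(b)$ for the pair $(i,i+q)$, the direction of $X_{i+q}$ points from the range of $X_{i+\ell}$ to the range of $X_{i+q}$. By $(b)$ for the pair $(i+\ell,i+\ell+q)$, so does the direction of $X_{i+\ell}$. This is a contradiction.
\end{proof}

The lemma shows that, once we allow all subarcs of a model, the whole grid is no better than a rectangle.

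\begin{thm}\label{t:subarcs}
Let $\A$ be a model, and let $\mathcal H$ be the class of graphs having a model in which every arc is a subarc of an arc of $\A$. The following are equivalent:

\noindent $(i)$ $\A$ has a cut of size at most 2;

\noindent $(ii)$ the cover graph of $\A$ is bipartite;

\noindent $(iii)$ $\mathcal H\subseteq B_2$-EPR;

\noindent $(iv)$ $\mathcal H\subseteq B_2$-EPG.
\end{thm}

\begin{proof}
Lemmas~\ref{l:corners} and~\ref{l:greedy} give $(ii)\Leftrightarrow(i)\Rightarrow(iii)\Rightarrow(iv)$. Suppose that $(i)$ fails, and take $a>2b$ and points $t_i$ as in Lemma~\ref{l:greedy}. Place a block of $M$ tiny disjoint arcs immediately after each $t_i$. For every $j$, some arc of $\A$ contains the clockwise stretch from block $j$ to block $j+a-b$, both included. If $a=2q-1$, then $a-b\ge q$. If $a=2q$, then $a-b\ge q+1$, and we discard one block. In both cases $\mathcal H$ contains a $(q,M)$-ring for every $M$, so $(iv)$ fails by Lemma~\ref{l:ring}.
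\end{proof}

For $0<\lambda<1$, let $\mathrm{CA}_\lambda$ be the class of graphs with a model on a circle of length 1 in which all arcs have length at most $\lambda$.

\begin{thm}\label{t:lambda}
The bend number of $\mathrm{CA}_\lambda$ is $\min\{3,\lceil4\lambda\rceil\}$ for EPG representations and $\lceil4\lambda\rceil$ for EPR representations.
\end{thm}

\begin{proof}
An open arc of length at most $k/4$ contains at most $k$ of four equally spaced corners. Together with $\mathrm{CA}\subseteq B_3$-EPG \cite{ABD}, this gives the upper bounds.

Long cycles are in $\mathrm{CA}_\lambda$ and are not interval graphs. For $k\geq 2$, the graph $C_{4k-1}^k$ has a model with arcs of length $(k+1)/(4k-1)$ and is not $B_1$-EPG \cite{ABD}. This settles $\lambda\le1/2$. Dividing the circle into $(2q-1)M$ equal cells gives a $(q,M)$-ring with arcs of length at most $(q+1)/(2q-1)$. So by Lemma~\ref{l:ring}, three bends are needed for every $\lambda>1/2$. Finally, Theorem~\ref{t:minimal} below, with $m=4$, gives graphs that are not $B_3$-EPR and have arcs of length at most $(3\ell+9)/(4\ell+9)$, for every $\ell\ge2$. This settles $\lambda>3/4$.
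\end{proof}

\begin{cor}
For every $n$, there is a CA graph with bend number 3 all of whose induced subgraphs on at most $n$ vertices are $B_2$-EPR. In particular, infinitely many CA graphs are minimal forbidden induced subgraphs for $B_2$-EPG.
\end{cor}

\begin{proof}
Let $0<\varepsilon<1/(2n)$, and take a graph with bend number 3 and a model whose arcs have length at most $1/2+\varepsilon$. If two arcs cover the circle, their midpoints are within $\varepsilon$ of being antipodal. So every odd cycle of the cover graph has length at least $1/(2\varepsilon)>n$. Now apply Theorem~\ref{t:subarcs} to any $n$ of the arcs.
\end{proof}

The equivalence of $B_2$-EPG and $B_2$-EPR does not hold graph by graph, since $S_7$ is in the first class and not in the second \cite{ABD}. Whether $B_2$-EPG can be recognized in polynomial time within CA remains open.

\section{Circular-arc graphs as EPR graphs}

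In this section, we fix $m\ge2$ and decide whether a CA graph $G=(V,E)$ on $n$ vertices satisfies $\tau(G)\le m$. By Lemma~\ref{l:corners}, the cases $m=2$ and $m=4$ are $B_2$-EPR and $B_3$-EPR.

Universal vertices can be deleted, since they can be put back as complements of a tiny closed arc around a point of the cut. If none remain, mapping each vertex to a non-neighbor is a homomorphism from the cover graph of any model to $\overline G$. So if $\overline G$ is bipartite, every model has a cut of size at most 2 by Lemma~\ref{l:greedy} (compare \cite{Spi}). \emph{We therefore assume that $G$ has no universal vertex and, from Lemma~\ref{l:sigma} on, that $\overline G$ is not bipartite.}

Short arcs make cuts easier to find, whereas long arcs make a model easier to read off the graph. The next definition lets us use both. A point $p$ in a cell \emph{serves} $v$ if some subarc of $A_v$ avoids $p$ and meets the arc of every neighbor of $v$. Equivalently, either $p\notin A_v$, or one of the two parts into which $p$ divides $A_v$ meets all these arcs. This depends only on the cell of $p$, and the first and last cells of $A_v$ always serve $v$. A model is \emph{saturated} if

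\smallskip\noindent (S1) for each $v$, the arc of some non-neighbor of $v$ starts at the head of $A_v$, and the arc of some non-neighbor ends at the tail of $A_v$;

\noindent (S2) if one arc starts where another ends, then they are disjoint.

\smallskip\noindent These are a variant of Hsu's normalized models \cite{Hsu}.

\begin{lem}\label{l:sat}
Any model can be made saturated in polynomial time. If $m$ points serve all vertices in some model of $G$, then a model with a cut of size $m$ can be computed from it in polynomial time. Moreover, $\tau(G)\le m$ if and only if, in some saturated model, $m$ points serve all vertices.
\end{lem}

\begin{proof}
Extend each arc in turn, in both directions, until it touches the arc of a non-neighbor. This gives (S1). If (S2) fails for $A_u$ and $A_v$ at a point $e$, blow $e$ up into a short arc, extend only $A_u$ and $A_v$ over it, and start again. The graph is unchanged and the cover graph gains the edge $uv$, so there are at most $n^2$ rounds. Since arcs only grow, every point keeps serving the vertices it served. In particular, a cut yields $m$ points that serve all vertices in a saturated model.

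Conversely, let $m$ distinct points serve all vertices, and let $A_v$ contain all of them. One of the points divides $A_v$ so that a part meets all arcs of neighbors. Enlarge this part inside $A_v$ until it contains $m-1$ of the points and has the remaining one as an endpoint, and use it in place of $A_v$. Do this for all such $v$ at once. Two new arcs that miss the same point share another one. If they miss different points, each contains an endpoint of the other. So the graph is unchanged, and the points form a cut.
\end{proof}

The choice of the model matters. For example, add to $S_3$ six vertices that are adjacent exactly to $c_1,c_2,c_3$. If $s_1,s_2,s_3$ are consecutive among the nine disjoint arcs, one point serves all $c_i$. If they are equally spaced among them, three points are needed.

The four \emph{quadrants} of $u$ and $v$ are the intersections of $A_u$ or $\bar A_u$ with $A_v$ or $\bar A_v$. We say that $u$ and $v$ \emph{cross} if all four are nonempty, that is, if their endpoints strictly interleave.

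\begin{lem}\label{l:quad}
In a model satisfying (S1):

\noindent $(a)$ $A_u\subseteq A_v$ if and only if $N[u]\subseteq N[v]$;

\noindent $(b)$ $\bar A_u\cap\bar A_v=\emptyset$ if and only if no non-neighbor of $u$ is equal or adjacent to a non-neighbor of $v$.

\noindent Hence the graph determines which quadrants are empty in such a model, and a quadrant that is empty in some model is empty in every saturated model.
\end{lem}

\begin{proof}
The ``only if'' parts hold in all models. If $A_u$ meets $A_v$ without being contained in it, then it contains an endpoint of $A_v$, and so meets the arc of a non-neighbor of $v$. This proves $(a)$.

For $(b)$, let $D$ be a component of $\bar A_u\cap\bar A_v$. By symmetry, $D$ starts where $\bar A_u$ starts, and the arc of a non-neighbor $y$ of $u$ starts there too. If $A_y\subseteq D$, then $y$ is also a non-neighbor of $v$. Otherwise $A_y$ contains the head of $D$, which must be the head of $\bar A_v$. Then $A_y$ meets the arc of a non-neighbor of $v$ ending there.
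\end{proof}

Our next aim is to restrict the sets $K_p$ of the serving points to polynomially many possibilities. We first find one cell of an unknown model. The idea of listing candidates for such a set $K_p$ appears in \cite{Cha}, and the propagation of sides below is in the spirit of \cite{FHS}.

\begin{lem}\label{l:sigma}
We can compute in polynomial time at most $n$ subsets of $V$ such that every saturated model of $G$ has a cell $\sigma$ for which $K_\sigma$ is one of them.
\end{lem}

\begin{proof}
Fix a shortest odd cycle $s_0s_1\cdots s_{2\ell}$ of $\overline G$. Every odd cycle of this length is induced. Two of its vertices that are adjacent in $G$ must cross, since by Lemma~\ref{l:quad} an empty quadrant would give a 4-cycle of $\overline G$ on its vertices.

In a saturated model, let $R$ be the component of $\bar A_{s_0}\cap\bar A_{s_2}$ containing $A_{s_1}$. Reflect the model if necessary so that $R$ ends at the tail of $A_{s_2}$. Among the arcs contained in $R$ that end last, let $A_x$ be a shortest one, and let $\sigma$ be its last cell. Replacing $s_1$ by $x$ gives another shortest odd cycle. It suffices to compute $K_\sigma$ from $x$ and the graph.

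Suppose that $c$ does not cross $x$. If $A_x$ is contained in $A_c$ or in $\bar A_c$, we know whether $c\in K_\sigma$. Otherwise one of $A_c,\bar A_c$ is properly contained in $A_x$. This one does not contain $\sigma$, since by (S1) there would then be a shorter arc with the head of $A_x$.

Suppose now that $c$ crosses $x$. Let $e$ be its endpoint in $A_x$ and $e'$ its other endpoint. The clockwise arc $c^+=(e,e')$ contains $\sigma$, and we must decide whether $A_c=c^+$.

If $c$ does not cross $s_2$, then $A_{s_2}\subseteq c^+$. Indeed, otherwise $c^+\subseteq R$, and by (S1) it contains an arc ending at $e'$, later than $A_x$. So $A_c=c^+$ exactly when $c$ is adjacent to $s_2$.

If $c$ crosses $s_2$ but not $s_0$, then $A_{s_0}$ is disjoint from $c^+$. Indeed, $c^+$ leaves $R$ only inside the closure of $A_{s_2}$, and $A_{s_0}\not\subseteq A_{s_2}$. So $A_c=c^+$ exactly when $c$ is not adjacent to $s_0$.

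For the remaining case, observe that if $c$ and $d$ cross $x$ but not each other, then $c^+$ and $d^+$ are nested. Hence $A_c$ and $A_d$ are nested exactly when both or neither of $c,d$ belong to $K_\sigma$. All of $s_3,\dots,s_{2\ell}$ cross $x$. We have already decided $s_3$, which does not cross $s_2$, and the observation decides $s_4,\dots,s_{2\ell}$ in turn. Finally, $c$ cannot cross all vertices of the cycle, because $e$ and $e'$ would then 2-color it. So the remaining vertices $c$ fail to cross some $s_j$ with $j\ge3$, and the observation decides them too.
\end{proof}

Once $K_\sigma$ is known, we can use McConnell's flipping \cite{McC}. Number the cells $0,1,\dots,\nu$ clockwise, where both $0$ and $\nu$ denote $\sigma$. Let $I_v$ be whichever of $A_v,\bar A_v$ avoids $\sigma$, viewed as an interval $[l_v,r_v]$ of cells. By Lemma~\ref{l:quad}, we know all intersections and containments between these intervals. Let $G^\sigma$ be their interval graph, and let $Q_t=\{v:t\in I_v\}$. Then $K_t$ is the symmetric difference of $Q_t$ and $K_\sigma$. If some interval starts at $t$ and some interval ends at $t$, then $Q_t$ is one of the at most $n$ maximal cliques of $G^\sigma$. Note also that, for $0\le t<\nu$, some interval ends at $t$ or starts at $t+1$.

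\begin{lem}\label{l:first}
We can compute in polynomial time $O(n^5)$ subsets of $V$ with the following property. If $m$ points serve all vertices in a saturated model of $G$, then they can be chosen so that one of them, $p$, has $K_p$ among these subsets.
\end{lem}

\begin{proof}
Take $\sigma$ from Lemma~\ref{l:sigma}, and let $p$ be the cell of one of the points. We show how to compute $Q_p$, possibly after moving the points, from $K_\sigma$ and $O(n^4)$ further choices. The required list is obtained by trying all choices and discarding those for which the computation is undefined.

We may assume that $p\ne\sigma$. If no interval starts or ends at $p$, then one ends at $p-1$ and one starts at $p+1$, and $Q_p$ consists of the intervals meeting both. So, after a reflection, assume that an interval $I_c$ starts at $p$. Let $h\ge p$ be the first cell at which an interval ends. Then $Q_h$ is a maximal clique of $G^\sigma$. Let $I_e$ be an interval ending last before $p$; if there is none, let $I_e$ be empty and put $r_e=0$. We guess $c$, $Q_h$ and $e$.

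Order $V$ by increasing $l_v$, then by decreasing $r_v$, and then arbitrarily. We maintain a set $S\subseteq Q_h$ that contains $c$ and is consecutive in this order, together with the set $F$ of members of $Q_h$ that precede $S$. Initially $S$ consists of the members of $Q_h$ disjoint from $I_e$, that is, of all $u$ with $r_e<l_u\le h$, and $F=Q_h\setminus S$.

Each $f\notin S$ provides tests on the members $u$ of $S$. If $f\in F$, we test whether $I_u\subseteq I_f$, which is equivalent to $r_u\le r_f$. If $f\notin F$, we test whether $I_f\subseteq I_u$ and whether $I_f$ meets $I_u$. Both answers are always negative when $r_f\le r_e$. Otherwise $f$ follows $S$, and the two tests are equivalent to $r_f\le r_u$ and to $l_f\le r_u$.

A test that is not constant on $S$ splits it into known parts $S_1$ and $S_2$, with $r_u<r_{u'}$ for all $u\in S_1$ and $u'\in S_2$. Here $u'$ precedes $u$ exactly when $I_u\subseteq I_{u'}$, so we know the order between the two parts. We can therefore replace $S$ by the maximal consecutive subset that contains $c$ and lies in one part, and update $F$. Repeat this until all tests are constant.

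Let $l^-,l^+$ be the least and greatest $l_u$, and $r^-,r^+$ the least and greatest $r_u$, over $u\in S$. With one more guessed vertex $d$, we can compute any one of
\[
Q_{l^-}=F\cup\{f:I_f\supseteq I_d\},\quad
Q_{l^+}=F\cup S\cup\{f:I_f\supseteq I_d\},\quad
Q_{l^+-1}=F\cup\{u\in S:I_u\not\subseteq I_d\}.
\]
In the first two formulas, $I_d$ is a shortest interval starting at $l^-$ or at $l^+$, respectively. In the third, which we use only if $l^-<l^+$, it is a longest interval of $S$ starting at $l^+$. So we are done unless $l^-<p<l^+-1$, which we now assume.

Let $Y_1$ and $Y_2$ be the open arcs spanned by the cells $l^-,\dots,l^+-1$ and by the cells $r^-+1,\dots,r^+$, respectively. (If $r^-=r^+$, then $Y_2$ is empty, and we take its closure to be the point between the cells $r^+$ and $r^++1$.) Each arc of $S$ has one endpoint in the closure of $Y_1$ and the other in the closure of $Y_2$. No arc outside $S$ has an endpoint in $Y_1$, because $S$ is consecutive and no interval ends between $r_e$ and $h$. None has an endpoint in $Y_2$, because all tests are constant. Call a cell of $Y_i$ \emph{deep} if it is neither the first nor the last cell of $Y_i$.

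\begin{claim}\label{cl:deep}
If a deep cell $t$ of $Y_i$ serves $v\notin S$, then every cell $t'$ of $Y_i$ serves $v$.
\end{claim}

We may assume that $Y_i\subseteq A_v$, as otherwise $Y_i\subseteq\bar A_v$. By symmetry, the part $P$ of $A_v$ going clockwise from a point of $t$ meets the arcs of all neighbors. Suppose that the corresponding part for $t'$ misses the arc of a neighbor $a$. Then $A_a$ ends between $t$ and $t'$, so $a\in S$. By (S1), some arc $A_{a'}$ ends where the cell $t$ starts. Since $t$ is deep, $a'$ belongs to $S$ and is a neighbor of $v$. So $A_{a'}$ meets $P$. Going clockwise from $t$, the head of $A_v$ therefore comes after the tail of $A_{a'}$. It comes no later than the tail of $A_a$, and by (S2) strictly earlier. Both tails are in the closure of $Y_{3-i}$, so the head of $A_v$ is in $Y_{3-i}$, a contradiction. $\diamondsuit$

\medskip
Call a cell $t$ \emph{outer} if $t\le l^-$ or $t\ge r^+$, and \emph{inner} if $l^+-1\le t\le r^-+1$. Every cell is outer, inner or deep. For $u\in S$, an outer cell lies outside $I_u$ or is an extreme cell of it, so it serves $u$ if $A_u=I_u$. An inner cell lies in $I_u$ or next to it, so it serves $u$ if $\bar A_u=I_u$.

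Take a second one of the $m$ points. If its cell is deep, move it to $l^-$ or $r^+$ within the same $Y_i$. It is now outer or inner, and we move $p$ to $l^+-1$ or to $l^-$, respectively. These two points serve all of $S$, and by Claim~\ref{cl:deep} the other vertices are still served.
\end{proof}

\begin{lem}\label{l:all}
We can compute in polynomial time a family $\mathcal T$ of $O(n^{m+4})$ $m$-tuples of subsets of $V$ with the following property. If $\tau(G)\le m$, then in some saturated model, distinct points $p_1,\dots,p_m$ serve all vertices and $(K_{p_1},\dots,K_{p_m})\in\mathcal T$.
\end{lem}

\begin{proof}
Choose the model and $p_1$ by Lemmas~\ref{l:sat} and~\ref{l:first}, and flip again, now taking $\sigma$ to be the cell of $p_1$. Suppose that another point lies in a cell $t\ne\sigma$ at which no interval ends. We show that it can be moved to $t+1$.

Let $v$ be served by $t$ but not by $p_1$. Then $\bar A_v=I_v$. If $I_v$ contains $t$ or $t+1$, it contains $t+1$, and we are done. Otherwise a part $P$ of $A_v$, starting in $t$, meets the arcs of all neighbors, and $P$ must contain $p_1$. If $I_v$ is to the right of $t$, the move enlarges $P$. If it is to the left, $P$ could lose only an arc that ends with the cell $t$. As no interval ends at $t$, that arc contains $\sigma$, so it is not lost.

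Symmetrically, a point can be moved to $t-1$ if no interval starts at $t$. So each of $p_2,\dots,p_m$ lies in $\sigma$, or can be brought to a cell $t$ for which $Q_t$ is a maximal clique of $G^\sigma$. This leaves at most $n+1$ choices for each of them.
\end{proof}

Even when the sets $K_{p_i}$ are known, the arcs between the points may be arranged in many ways. We now show that a bounded number of additional vertices rules out all bad arrangements. A \emph{test graph} is obtained from $G$ as follows. Choose $(K_1,\dots,K_m)\in\mathcal T$, and add pairwise nonadjacent vertices $z_1,\dots,z_m$, where $z_i$ has neighborhood $K_i$ in $V$. Add at most $2m$ further vertices, each having a neighborhood in $V$ of the form
\[
K_i\cup\{u\in V:N_G[u]\supseteq N_G[w]\},\qquad 1\le i\le m,\quad w\in V.
\]
The remaining edges between new vertices are arbitrary. There are $O(n^{3m+4})$ test graphs.

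\begin{thm}\label{t:char}
Let $m\ge2$, and let $G$ be a CA graph with no universal vertex whose complement is not bipartite. The following are equivalent:

\noindent $(i)$ $\tau(G)\le m$ (for $m=2$ and $m=4$: $G$ is $B_2$-EPR and $B_3$-EPR, respectively);

\noindent $(ii)$ some model of $G$ has an $m$-colorable cover graph;

\noindent $(iii)$ in some saturated model of $G$, there are $m$ points that serve all vertices;

\noindent $(iv)$ some test graph $H$ is a CA graph with no universal vertex and has the following property. In every saturated model of $H$, any $m$ points chosen in cells of the arcs of $z_1,\dots,z_m$, one in each, serve all vertices in the induced model of $G$.
\end{thm}

\begin{proof}
Lemmas~\ref{l:greedy} and~\ref{l:sat} give the equivalence of $(i)$, $(ii)$ and $(iii)$, as well as $(iv)\Rightarrow(i)$. It remains to prove $(i)\Rightarrow(iv)$.

Take $\A$ and $p_1,\dots,p_m$ from Lemma~\ref{l:all}. The points divide $\C$ into $m$ open \emph{sides}. Add a tiny arc $z_i$ around each $p_i$. For each side $T=(q,p)$ that contains an arc of $\A$, let $A_w$ be an arc in $T$ starting last, and let $A_y$ be one ending first. Add an arc $J^+$ that starts in the last cell of $A_w$ and ends where the tiny arc around $p$ ends. Add an arc $J^-$ that starts where the tiny arc around $q$ starts and ends in the first cell of $A_y$.

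By the choice of $w$, an arc of $\A$ meets $J^+$ exactly when it contains $p$ or $A_w$. Likewise, it meets $J^-$ exactly when it contains $q$ or $A_y$. So we have a model of a test graph $H$, and $H$ has no universal vertex.

Let $\A'$ be a saturated model of $H$, and choose points $p_i'$ as in $(iv)$. By Lemma~\ref{l:quad}, an arc of $\A'$ that corresponds to a vertex of $V$, or to some $J^\pm$, contains $p_i'$ exactly when the original arc contains $p_i$. Suppose that no $p_i'$ serves some $v\in V$. Then $A_v$ contains all $p_i$, so $\bar A_v$ lies in a side $T=(q,p)$. We use the notation $w,y,J^\pm$ for this side.

A vertex $u$ with $\bar A_u\subseteq T$ is served by one of the $p_i$ if and only if at least one of the following holds:

\smallskip\noindent $(*)$ no arc of a neighbor of $u$ lies between the tail of $\bar A_u$ and $p$;

\noindent $(**)$ no arc of a neighbor of $u$ lies between $q$ and the head of $\bar A_u$.

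\smallskip\noindent By symmetry, assume that $v$ satisfies $(*)$. Since $\bar A_v$ contains an arc, $w$ is a non-neighbor of $v$.

\begin{claim}\label{cl:block}
Let $a$ be a neighbor of $v$ with $A_w\subseteq A_a\subseteq T$ and $\bar A_v\not\subseteq A_a$. Then there is a vertex $t\in K_p$, adjacent to a non-neighbor of $v$, such that an arc of $\A$ contained in $T$ meets $A_t$ if and only if it ends later than $A_a$.
\end{claim}

By $(*)$, the arc $A_a$ starts before $\bar A_v$, so it ends inside $\bar A_v$. Let $t$ be a non-neighbor of $a$ whose arc starts at the head of $A_a$. As $A_t$ starts later than $A_w$, it contains $p$. So it meets every arc in $T$ that ends later than $A_a$, including the arc of a non-neighbor $w'$ of $v$ ending at the head of $\bar A_v$. Suppose that $A_t$ also meets an arc in $T$ ending no later than $A_a$. Then $A_t$ returns to $T$ through $q$, and $A_a\subseteq\bar A_t\subseteq T$. That arc violates $(**)$ for $t$, while $A_{w'}$ violates $(*)$ for $t$. So $t$ is not served in $\A$, a contradiction. $\diamondsuit$

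\medskip
We now work in $\A'$, writing $p',q'$ for the points corresponding to $p,q$. The arc $\bar A'_v$ lies in a side $T'$ and contains $A'_w$. The arc of $J^+$ meets $A'_w$ and contains $p'$ but no other $p'_i$. Hence, after a reflection, $T'$ ends at $p'$, and $J^+$ covers the part of $T'$ after $\bar A'_v$.

Since $v$ is not served in $\A'$, it has neighbors $a_1,a_2\in V$ with arcs in $T'$ such that $A'_{a_1}$ starts and ends later than $\bar A'_v$, while $A'_{a_2}$ starts and ends earlier than $\bar A'_v$. These comparisons are strict by (S2). Neither arc contains $\bar A'_v$, so by Lemma~\ref{l:quad} neither $A_{a_1}$ nor $A_{a_2}$ contains $\bar A_v$. Also, neither contains any $p_i$.

The vertex $a_1$ is adjacent to $J^+$, so $A_w\subseteq A_{a_1}\subseteq T$. In particular, $A'_{a_1}$ meets $\bar A'_v$ and contains its head. Let $t_1$ be given by Claim~\ref{cl:block} for $a_1$. The arc $A'_{t_1}$ contains $p'$, meets $\bar A'_v$ and avoids $A'_{a_1}$. It therefore runs clockwise from $p'$ into $\bar A'_v$, and so $t_1$ is adjacent to $a_2$.

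By Claim~\ref{cl:block}, $t_1$ is not adjacent to $y$. Hence $A'_y$ lies in $T'$, after the tail of $\bar A'_v$. The arc of $J^-$ meets $A'_y$, contains $q'$ and avoids $p'$, so it covers the part of $T'$ before $\bar A'_v$. Thus $a_2$ is adjacent to $J^-$, which gives $A_y\subseteq A_{a_2}\subseteq T$.

Since $a_2$ is adjacent to $t_1$, the arc $A_{a_2}$ ends later than $A_{a_1}$, and so it contains $A_w$. In particular, $A'_{a_2}$ contains the tail of $\bar A'_v$. Let $t_2$ be given by Claim~\ref{cl:block} for $a_2$. It is adjacent to neither $a_1$ nor $a_2$, so $A'_{t_2}$ avoids both endpoints of $\bar A'_v$. But $A'_{t_2}$ meets $\bar A'_v$ and contains $p'$, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{t:alg}
For each fixed $m\ge2$, one can decide in polynomial time whether a graph has a model with a cut of size $m$, and find one if it exists. In particular, $B_2$-EPR and $B_3$-EPR graphs can be recognized in polynomial time, and so the least $k$ for which a CA graph is $B_k$-EPR can be computed in polynomial time.
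\end{thm}

\begin{proof}
CA graphs can be recognized, and given a model, in linear time \cite{McC}. Delete the universal vertices. If the complement is now bipartite, search any model for a cut of size 2. Otherwise, for each test graph that is a CA graph with no universal vertex, compute one model and saturate it. Choose a point in the arc of each $z_i$, and check whether these points serve all vertices of $G$. By Theorem~\ref{t:char} and Lemma~\ref{l:sat}, some check succeeds exactly when $\tau(G)\le m$, and it then yields a model with a cut. The last assertion follows from Lemma~\ref{l:corners}, the recognition of interval graphs, and the recognition of $B_1$-EPR graphs in \cite{ABD}.
\end{proof}

\section{Further results}

By deleting vertices one at a time, Theorem~\ref{t:alg} finds a minimal forbidden induced subgraph in any graph that is not $B_2$-EPR, or not $B_3$-EPR. We now show how varied these subgraphs are.

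Let $m,\ell\ge2$ and $\nu=m(\ell+2)+1$. Divide the circle into equal cells indexed by $\mathbb Z_\nu$. Let $\pi$ be any permutation of $\mathbb Z_\nu$ with $\pi(j)\in\{j,\dots,j+\ell-1\}$ for all $j$. The graph $W(m,\ell,\pi)$ has vertices $s_j$ and $c_j$, for $j\in\mathbb Z_\nu$. The arc of $s_j$ spans the cells $j,\dots,\pi(j)$, and the arc of $c_j$ spans all cells other than $j,\dots,j+\ell-1$. (Taking $\ell=1$ would give the thick spider $S_{3m+1}$.)

\begin{thm}\label{t:minimal}
The graph $W=W(m,\ell,\pi)$ satisfies $\tau(W)>m$, and $\tau(W-v)\le m$ for every vertex $v$. Thus it is a minimal forbidden induced subgraph for $B_2$-EPR if $m=2$, and for $B_3$-EPR if $m=4$.
\end{thm}

\begin{proof}
The defining model satisfies (S1), so by Lemma~\ref{l:quad} every saturated model has the same empty quadrants. Take a saturated model and write $D_i=\bar A_{c_i}$. Then $D_i$ meets $D_j$ exactly when $i$ and $j$ are at distance less than $\ell$, and each of $D_{i-1},D_{i+1}$ contains exactly one endpoint of $D_i$. These endpoints are different. Otherwise, by symmetry, $D_{i-1}\subseteq D_i\cup D_{i+1}$, whereas $D_{i-\ell}$ meets $D_{i-1}$ and neither of the other two.

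The vertices $s_{i-1}$ and $s_{\pi^{-1}(i+\ell)}$ are neighbors of $c_i$, and their arcs lie in $D_{i-1}$ and $D_{i+1}$, respectively. Hence every point serving $c_i$ lies in $D_{i-1}\cup D_i\cup D_{i+1}$. If one point serves both $c_i$ and $c_j$, then $i$ and $j$ are therefore at distance less than $\ell+2$. By Lemma~\ref{l:katona}, $m$ points serve at most $m(\ell+2)<\nu$ of the vertices $c_i$. So $\tau(W)>m$ by Lemma~\ref{l:sat}.

In the defining model, the cell $t$ serves $c_{t-\ell},\dots,c_{t+1}$. Take the $m$ cells $t,t+(\ell+2),\dots,t+(m-1)(\ell+2)$. No arc of an $s_j$ contains two of them, so they serve all vertices except possibly $c_i$, where $i=t-\ell-1$. Since $t$ is arbitrary, $\tau(W-c_i)\le m$ for all $i$. The only arc that meets $A_{c_i}$ just in its first cell $i+\ell$ is that of $s=s_{\pi^{-1}(i+\ell)}$. So in $W-s$ the cell $t=i+\ell+1$ also serves $c_i$, and $\tau(W-s)\le m$. (The construction of a cut in Lemma~\ref{l:sat} works for any model.) Every $s_j$ arises in this way.
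\end{proof}

\begin{cor}\label{c:count}
Let $k\in\{2,3\}$. Every interval graph on $t$ vertices is an induced subgraph of a CA graph on $O(t)$ vertices that is a minimal forbidden induced subgraph for $B_k$-EPR. Up to isomorphism, there are $2^{\Theta(n\log n)}$ minimal forbidden CA graphs on at most $n$ vertices.
\end{cor}

\begin{proof}
Represent the interval graph by intervals $[l_i,r_i]$ whose endpoints are the integers $1,\dots,2t$, each used once. Let $\ell=4t$, and put $\pi(l_i)=r_i$, $\pi(r_i-2t)=l_i+2t$, and $\pi(j)=j+2t$ for all other $j$. This is an admissible permutation, and the vertices $s_{l_i}$ induce the given graph.

There are $2^{\Omega(t\log t)}$ non-isomorphic interval graphs on $t$ vertices \cite{YP}, and a graph on $O(t)$ vertices has only $2^{O(t)}$ induced subgraphs. This gives the lower bound. The upper bound holds for all CA graphs, since a model is described by the order of its endpoints.
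\end{proof}

By contrast, within normal Helly CA graphs, $B_1$-EPR has at most one minimal forbidden induced subgraph of each order \cite{ABD}. We do not know whether Corollary~\ref{c:count} also holds for $B_2$-EPG.

\end{document}
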